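# Random Defect Lines in Conformal Minimal Models to Four Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenched disorder coupled to $\phi_{12}$ along a line in the $m$th Virasoro minimal model. The multifractal exponents $X_N$ of this defect were known to two loops in $\epsilon=3/(m+1)$. We obtain them to four loops, for every moment $N$ and as functions of the replica number $n$. This covers quenched disorder ($n\to0$) and Born-rule measurements ($n\to1$). The calculation rests on the fact, derived here, that all correlators of $\phi_{12}$ on a line are Pfaffians up to order $\epsilon^2$. We also sum the leading power of $N$ to all loop orders, which gives the spectrum at fixed $N\epsilon$ in closed form.

## 1 Introduction

Quenched disorder can drive a solvable two-dimensional critical point to a fixed point where each moment of a correlation function has its own exponent [1]. Few such fixed points are under analytic control. One family was found by Jeng and Ludwig [2], who coupled a random field to $\phi\equiv\phi_{12}$ along a line in a minimal model and computed the exponents through order $\epsilon^2$.

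Patil and Ludwig [3] later showed that the same replica theory, at $n\to1$, describes weakly measured multicritical Ising ground states. Their exponents are also of two-loop order, as are those compared with numerics by Kumar et al. [4]. We know of no result beyond two loops.

In this paper we add two orders. Let $G(x_1,x_2)$ be the connected two-point function of $\phi$ on the defect, so that $\overline{G^N}\propto|x_1-x_2|^{-2X_N}$. With $\zeta_s=\zeta(s)$, we find for quenched disorder

$$X_N=\frac N2\Big[1-\frac{3N-4}{4}\epsilon^2+c_3\epsilon^3+c_4\epsilon^4+O(\epsilon^5)\Big],\tag{1.1}$$

$$c_3=\tfrac14(2N^2-9N+8)+\tfrac{\zeta_2}{2}(N^2+3N-6),$$

$$\begin{aligned}c_4={}&-\tfrac1{16}(10N^3-56N^2+107N-64)-\tfrac{\zeta_2}{24}(21N^3+42N^2-150N+52)\\&-\tfrac{\zeta_3}{12}(9N^3+42N^2+30N-148).\end{aligned}$$

The $\epsilon^2$ term is the result of [2]. The typical exponent, $\partial_NX_N$ at $N=0$, is

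$$X_{\rm typ}=\tfrac12\Big[1+\epsilon^2+(2-3\zeta_2)\epsilon^3+\big(4-\tfrac{13}{6}\zeta_2+\tfrac{37}{3}\zeta_3\big)\epsilon^4+O(\epsilon^5)\Big].\tag{1.2}$$

Section 2 defines the model. Section 3 shows that the correlators on the line are Pfaffians up to $O(\epsilon^2)$, which reduces the problem to colored chord diagrams and one two-loop correction. Sections 4 and 5 give the beta function and the exponents for general $n$. Section 6 treats $N\sim1/\epsilon$ to all orders, and Section 7 lists the checks. The diagrams are evaluated in the appendices.

## 2 The Defect Model

Following [2], we add $\int dx\,h(x)\phi(x,0)$ to the action. The field $h$ is Gaussian with $\overline{h(x)h(x')}=g\,\delta(x-x')$, so $g=2\Delta_0$ in the notation of [2]. The dimension of $\phi$ is $\delta=(1-\epsilon)/2$. The replicated weight is

$$\exp\Big(g\int dx\sum_{i<j}^n\phi^i\phi^j\Big).\tag{2.1}$$

Terms with $i=j$ are irrelevant for $m>3$. We work at large $m$ and at the replica symmetric fixed point.

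The moments of $G$ are described by

$$\mathcal O_N=\prod_{i=1}^N(\phi^i-\phi^{\bar i}),\qquad \bar i=N+i .$$

Indeed, $\langle\mathcal O_N(x_1)\,\phi^1\cdots\phi^N(x_2)\rangle=\overline{\mathcal Z^nG^N}/\overline{\mathcal Z^n}$, where $\mathcal Z$ is the partition function of one sample.

The operator $\mathcal O_N$ lies in the representation $(n-N,N)$ of the symmetric group, called $M=N$ in [1,2]. Any operator in this representation involves at least $N$ replicas nontrivially, and each costs a dimension of at least $\delta$. Hence $\mathcal O_N$ does not mix at any order.

With the infrared cutoff set to one, the perturbation series fuses into an effective coupling $u=gV$ and multiplies $\mathcal O_N$ by a factor $Z$. We write

$$V=1+\sum_L v_Lg^L,\qquad Z=1+\sum_L z_Lg^L,$$

and regulate short distances by continuation in $\epsilon$. Then

$$\beta(u)=\epsilon g\frac{du}{dg},\qquad \gamma(u)=\epsilon g\frac{d\ln Z}{dg},\qquad X_N=N\delta-\gamma(u_*).\tag{2.2}$$

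We use the abbreviations

$$\nu=n-2,\quad k=n-2N,\quad \kappa=k^2-\nu,\quad N_j=N(N-1)\cdots(N-j+1),$$

$$w(j)=-2j(n-j),\quad w=w(N),\quad\theta=\frac1{1+\epsilon},$$

$$\tau=1-\frac{\Gamma(1+\epsilon)^2}{\Gamma(1+2\epsilon)}=\zeta_2\epsilon^2-2\zeta_3\epsilon^3+\dots$$

## 3 Correlators of $\phi_{12}$ on a Line

### 3.1 Pfaffian form

We claim that for $x_1<\dots<x_{2j}$,

$$W_{2j}\equiv\langle\phi(x_1)\cdots\phi(x_{2j})\rangle_0={\rm Pf}\big[(x_b-x_a)^{-1+\epsilon}\big]_{a<b}+O(\epsilon^2).\tag{3.1}$$

We use two standard facts.

- $W_{2j}$ is bilinear in solutions of the null-vector equations [5]. It is analytic in $\epsilon$ near $0$, and continues to complex $x_a$ with singularities only at coincident points.
- At $\epsilon=0$ the $\phi_{1q}$ algebra is the part of the $SU(2)_1$ model invariant under the diagonal $SU(2)$, and $\phi$ is the trace of the group-valued field [6].

We argue by induction on $j$, the case $j=1$ being exact. Let $x$ be the distance between two neighboring points. The fusion rule $\phi\times\phi=1+\phi_{13}$ and the expansion of the Pfaffian give

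$$W_{2j}=x^{-1+\epsilon}W_{2j-2}+x^{1+\epsilon}U_1+x^{1-\epsilon/3}U_3,\qquad {\rm Pf}_{2j}=x^{-1+\epsilon}{\rm Pf}_{2j-2}+xU .$$

The functions $U_1,U_3,U$ are analytic near $x=0$ and symmetric under exchange of the two points. Let $f$ be the lowest Taylor coefficient in $\epsilon$ of $W_{2j}-{\rm Pf}_{2j}$ not yet known to vanish. At order $\epsilon^0$, it is regular and odd at $x=0$. At order $\epsilon^1$ the same is true apart from a term $x\ln x\,(U_1-U_3/3)$.

This logarithm is absent. At $\epsilon=0$, $\phi$ is the component $\phi_0$ of an $SO(4)$ vector $\phi_\mu$, and the identity channel of $\phi_0\phi_0$ is the singlet $\frac14\sum_\mu\phi_\mu\phi_\mu$. Write $\phi_0\pm i\phi_1=\sqrt2e^{\pm i\Phi}$. For ordered points, these exponentials have the correlators $\prod|x_{ab}|^{\pm1}$ of a free Dirac fermion. Thus $\phi_0$ and $\phi_1$ act as independent Majorana fermions, and a neighboring pair $\phi_1\phi_1$ contributes exactly $x^{-1}W_{2j-2}$. By symmetry so do $\phi_2\phi_2$ and $\phi_3\phi_3$. The identity channel therefore equals $\frac14W_{2j}+\frac34x^{-1}W_{2j-2}$, which is the statement $U_3=3U_1$.

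At both orders, then, $f$ is regular and odd at every collision of neighbors. These exchanges generate the braid group, so $f$ is single-valued and antisymmetric. It extends across all the hyperplanes $x_a=x_b$ and is entire. It is also homogeneous of degree $-j$, so it vanishes. This proves (3.1).

The first correction to the four-point function is derived in Appendix D:

$$W_4(0,z,1,\infty)={\rm Pf}+\frac{\epsilon^2}{6}\,\frac{[z\ln z+(1-z)\ln(1-z)]^2}{z(1-z)}+O(\epsilon^3).\tag{3.2}$$

### 3.2 Reduction to the Pfaffian theory

Call the model with exactly Pfaffian correlators the Pfaffian theory. To compare it with the minimal model, restrict the diameter of each cluster of operators to be less than one.

The $L$-loop coefficients of $\beta$ and $\gamma$ are then integrals of correlators with their operator-product singularities subtracted. No other marginal or relevant operator occurs, so these integrals converge uniformly near $\epsilon=0$. By (3.1), the coefficients of the two theories differ by $O(\epsilon^2)$. At one loop they coincide.

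Since $u_*=O(\epsilon)$, only the two-loop difference affects exponents at order $\epsilon^4$. Appendix D gives it:

$$\begin{aligned}\delta\beta&=\tfrac13\epsilon^2\big[\nu(8\zeta_3+2\zeta_2)+6\zeta_2\big]u^3,\\ \delta\gamma&=N\epsilon^2\big[\tfrac13(\nu+1)(4\zeta_3+\zeta_2)-(N-1)(4\zeta_3-2\zeta_2)\big]u^2 .\end{aligned}\tag{3.3}$$

Exponents do not depend on the cutoff, so the Pfaffian theory may be treated with any convenient one.

At $\epsilon=0$ this theory has the correlators of the random boundary field Ising model [7], in which the boundary spin is a fermion times a Majorana operator [8]. In that representation (2.1) is an $SO(n)$ Kondo coupling of the type in [9], and $\epsilon\neq0$ gives the bath a power-law density of states, as in [10].

### 3.3 Diagram rules

Expanding the Pfaffians gives chord diagrams, with replicas as colors.

1. Each vertex is integrated over the line and has two chords of different colors.
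2. A chord of length $y$ has weight $y^{-1+\epsilon}$ for $y<1$, and zero otherwise. Outgoing chords run to $+\infty$ and have weight one.
3. Each crossing of two chords of equal color gives $-1$.
4. For $Z$, chords of colors $1,\dots,N$ leave the origin. There is one outgoing chord from each pair $\{i,\bar i\}$, with a factor $-1$ for each barred color.
5. For $V$, there is no origin, one vertex is held fixed, and the outgoing colors are $1$ and $2$.
6. Vacuum parts are divided out.

When a cluster shrinks to a point, rule 2 becomes the same rule for the reduced diagram, so the cutoff is consistent.

Following chords through vertices splits a diagram into lines. With $l$ counting vertices, these are $C_l$ from $0$ to $\infty$, $P_l$ from $0$ to $0$, $Q_l$ from $\infty$ to $\infty$, and closed rings $R_l$. Lines without vertices are not displayed.

## 4 Renormalization of the Disorder Strength

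Appendix A gives $v_1=2\nu/\epsilon$, $v_2=4\nu^2/\epsilon^2-2\nu/\epsilon$, and

$$v_3=\frac{8\nu^3}{\epsilon^3}-\frac{32\nu^2}{3\epsilon^2}-\frac{8\nu^2\theta}{3\epsilon}+\frac{4\tau(\alpha_V+4\nu^2\epsilon)}{3\epsilon^3},\qquad\alpha_V=-5\nu(\nu-1).$$

Inserting these in (2.2), we obtain for the Pfaffian theory

$$\beta=\epsilon u+2\nu u^2-4\nu u^3+\beta_3u^4+\beta_4u^5+\dots,\qquad \beta_3=-8\nu^2\theta+\frac{4\tau}{\epsilon^2}(\alpha_V+4\nu^2\epsilon).\tag{4.1}$$

At the next order, (2.2) gives $\beta_4=4\,{\rm Res}\,v_4-\frac{28}3\nu\beta_3'$ at $\epsilon=0$. Here Res is the coefficient of $1/\epsilon$, and a prime denotes $\partial_\epsilon$ at $\epsilon=0$. The diagrams of Appendices B and C yield

$$\beta_4=16\nu^2+8\nu(\nu^2+30\nu-20)\zeta_2+32\nu(\nu^2+10\nu-12)\zeta_3 .\tag{4.2}$$

With $u_0=\epsilon/(4-2n)$, the fixed point is

$$\begin{aligned}u_*={}&u_0+2u_0^2+[4\nu+8+10(\nu-1)\zeta_2]u_0^3\\&+[8\nu^2+32\nu+40+(12\nu^2-20\nu-20)\zeta_2+(24\nu^2-200\nu+192)\zeta_3]u_0^4+\dots\end{aligned}\tag{4.3}$$

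Including (3.3), the correction-to-scaling exponent $\omega=-d\beta/du$ of the quenched minimal model is

$$\omega=\epsilon-\tfrac12\epsilon^2+\big(\tfrac12+\tfrac{15}4\zeta_2\big)\epsilon^3-\big(\tfrac38+\tfrac{211}{24}\zeta_2+\tfrac{169}{6}\zeta_3\big)\epsilon^4+O(\epsilon^5).\tag{4.4}$$

## 5 Scaling Dimensions of the Moments

Define

$$\rho=\tfrac12w+2N_2,\qquad \sigma=N\nu-(\nu+2)N_2-2N_3,$$

$$\alpha=N(\nu+1-\kappa)+2(\nu-4)N_2,\qquad\chi=\nu w+2(\nu-2)N_2 .$$

Appendix A gives $z_1=-2N/\epsilon$, $z_2=2N(N-\nu)/\epsilon^2+\rho/\epsilon$, and

$$z_3=-\frac{4N(N-\nu)(N-2\nu)}{3\epsilon^3}+\frac{(8\nu-6N)\rho+4N\nu}{3\epsilon^2}+\frac{8\sigma\theta}{3\epsilon}+\frac{4\tau(\alpha-\chi\epsilon)}{3\epsilon^3}.$$

Therefore

$$\gamma=-2Nu+2\rho u^2+\gamma_3u^3+\gamma_4u^4+\dots,\qquad\gamma_3=8\sigma\theta+\frac{4\tau}{\epsilon^2}(\alpha-\chi\epsilon).\tag{5.1}$$

At $\epsilon=0$, (2.2) gives $\gamma_4=4\,{\rm Res}\,z_4+(\frac83N-6\nu)\gamma_3'+\frac23N\beta_3'$. Summing Appendices B and C,

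$$\begin{aligned}\gamma_4={}&-4\nu w+32(\nu^2+3\nu+3)N_2+32(3\nu+8)N_3+80N_4+4\Lambda\zeta_3\\&+\zeta_2\big[8N(4k^2-\nu^2-7\nu)+2w(k^2-4\nu^2-4\nu-2)\\&\qquad+8N_2(3k^2-16\nu+34)+48(4-\nu)N_3\big],\end{aligned}\tag{5.2}$$

with $\Lambda$ given in (B.3).

We substitute (4.3) and add the effect of (3.3). With $J=N-1$, the result for general $n\neq2$ is

$$\boxed{\frac{X_N}{N}=\delta+2u_0+2(\nu+3-3J)u_0^2+d_3u_0^3+(d_4+\tilde d_4)u_0^4+O(\epsilon^5)}\tag{5.3}$$

where

$$d_3=8[\nu+3+(\nu-3)J+2J^2]+4\zeta_2[\nu^2+3\nu-6+(8-6\nu)J+4J^2],$$

$$\begin{aligned}d_4={}&8[\nu^2+8\nu+15-(2\nu^2-\nu+15)J+(10-8\nu)J^2-10J^3]\\&+4\zeta_2[\nu^3+13\nu^2-14\nu-28-(15\nu^2+6\nu-60)J+(44\nu-52)J^2-28J^3]\\&-16\zeta_3[3\nu^2+17\nu-24-(31\nu-36)J-(8\nu-30)J^2+6J^3],\end{aligned}$$

$$\tilde d_4=-\tfrac43\nu^2(\nu+3)(4\zeta_3+\zeta_2)-8\nu\zeta_2+8\nu^2(2\zeta_3-\zeta_2)J .$$

The term $\tilde d_4$ is the only departure from the Pfaffian theory at this order.

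Setting $n=0$ gives (1.1). Setting $n=1$ gives the measurement exponents, of which the first two are

$$X_1=\tfrac12+\tfrac12\epsilon+\epsilon^2+(2-4\zeta_2)\epsilon^3+\big(4-\tfrac16\zeta_2+\tfrac{112}3\zeta_3\big)\epsilon^4+O(\epsilon^5),$$

$$X_2=1+\epsilon-\epsilon^2+10\zeta_2\epsilon^3-\big(2+\tfrac{227}6\zeta_2+\tfrac{436}3\zeta_3\big)\epsilon^4+O(\epsilon^5).$$

Their two-loop truncations at $m=4$ are the values $1.16$ and $1.24$ quoted in [4].

## 6 High Moments

The series (5.3) is not uniform in $N$. As in large-charge expansions [11], its leading powers of $N$ can be summed.

Place one point of $G$ at the origin and the other far away. By (3.1), at leading order in $\epsilon$ the fourth cumulant of $\phi$ is $-2/\ell$, where $\ell$ is the diameter of $\{0,x,x'\}$. Hence

$$\ln G={\rm const}-\iint dx\,dx'\,\frac{h(x)h(x')}{\ell}+O(h^4).$$

Expand $\ln\overline{\exp(N\ln G+n\ln\mathcal Z)}$ in cumulants. At order $g^L$ the power of $N$ is at most $L$, and $N^L$ arises only from $L$ copies of this quadratic term. These contributions sum to $-\frac12{\rm Tr}\ln(1+2Ng\mathcal K)$, where $\mathcal K$ has kernel $1/\ell$.

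Set $x=\pm e^t$. The kernel becomes $e^{-|t-t'|/2}$ for points on the same side of the origin, and $1/[2\cosh\frac12(t-t')]$ for opposite sides. A Fourier transform diagonalizes it. Since $u_*=u_0+O(\epsilon^2)$ does not depend on $N$, we obtain at fixed $\mu=Nu_0$

$$X_N=N\delta+F(\mu)+O(\epsilon),$$

$$F(\mu)=\frac12\sum_\pm\int_{-\infty}^\infty\frac{ds}{2\pi}\,\ln\Big[1+2\mu\Big(\frac1{s^2+\frac14}\pm\frac{\pi}{\cosh\pi s}\Big)\Big].\tag{6.1}$$

For quenched disorder $\mu=N\epsilon/4$.

Both eigenvalues are positive, because $\cosh\pi s\ge1+\pi^2s^2/2>\pi(s^2+\frac14)$. Thus $F$ is increasing and concave for $\mu>0$. Dropping the $\cosh$ term changes $F$ by a bounded amount, so $F=\sqrt{2\mu}+O(1)$ at large $\mu$.

In this regime, therefore, $X_N$ keeps growing with $N$, and $X_N/N$ approaches the pure dimension $\delta$ from above. The two-loop polynomial instead falls below $N\delta$ at $N\sim1/\epsilon$.

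## 7 Checks

None of the following was used to fix a coefficient.

**Pole cancellation.** The poles in $\epsilon$ cancel in $\beta$ and $\gamma$ through four loops.

**Two-replica operators at $n=1$.** Let $t_j$ be the amplitude for a pair of replicas to go to a given pair with $j$ members changed. The singlet eigenvalue is $t_0+2(n-2)t_1+\binom{n-2}{2}t_2$. At $n=1$ it equals the eigenvalue $t_0-2t_1+t_2$ of $\mathcal O_2$. A singlet insertion is a derivative with respect to $g$, so $z_L=(L+1)v_L$ at $(n,N)=(1,2)$. The results below satisfy this separately for each cycle structure, and so does (3.3). For example,

$$\gamma_4=5\beta_4=80+1960\zeta_2+3360\zeta_3 .$$

**The case $n=2$, $N=1$, $\epsilon=0$.** Here the interaction is a potential scatterer whose sign flips at the origin. The exact dimension is $\frac12(1+\frac2\pi\arctan\pi u)^2$. This gives $\gamma=-2u-2u^2+4\zeta_2u^3+8\zeta_2u^4+\dots$, in agreement with (5.1) and (5.2).

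**Large $n$ and $N$.** In the Pfaffian theory at fixed $N/n$, the propagator of $h$ becomes $-(n\mathcal G)^{-1}$, where $\mathcal G$ is the two-point function of $\phi$. Then

$$X_N-N\delta=\frac12\sum_\pm\int\frac{ds}{2\pi}\ln\Big(1-\frac{2N}{n}\frac{\mathcal K_\pm}{\mathcal G_\pm}\Big),$$

$$\mathcal K_\pm=\frac{2\delta}{s^2+\delta^2}\pm D,\qquad\mathcal G_\pm=D\Big(\frac{\cosh\pi s}{\cos\pi\delta}\pm1\Big),\qquad D=\frac{|\Gamma(\delta+is)|^2}{\Gamma(2\delta)}.$$

Through order $\epsilon^4$, the coefficients of the powers of $N/n$ are:

| Power | Coefficient |
|---|---|
| 1 | $-(2-\epsilon)\tan(\pi\epsilon/2)/\pi$ |
| 2 | $-\frac32\epsilon^2+(3\zeta_2-1)\epsilon^3-(1+\frac{15}4\zeta_2)\epsilon^4$ |
| 3 | $-2(1+\zeta_2)\epsilon^3-(4-11\zeta_2-8\zeta_3)\epsilon^4$ |
| 4 | $-(5+7\zeta_2+6\zeta_3)\epsilon^4$ |

All ten coefficients agree with (5.3) without $\tilde d_4$.

## 8 Conclusions

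We have extended the multifractal spectrum of the random defect line from two to four loops, and found its form at $N\sim1/\epsilon$ to all orders. The approximate Pfaffian structure makes this possible: six- and eight-point functions enter only through their free values.

These are results of perturbation theory at large $m$. The coefficients grow quickly; for instance $2X_{\rm typ}\approx1+\epsilon^2-2.93\epsilon^3+15.3\epsilon^4$. A comparison with the tricritical Ising data of [4], where $\epsilon=3/5$, will require a resummation, which we have not attempted.

## Appendix A: Diagrams Through Three Loops

An ordering of points is written as a word; its mirror image has the same color sum. Each color sum quoted in these appendices is a finite count under the rules of Section 3.3, for a fixed choice of the colors leaving the origin.

### A.1 Trees

In a tree the chord lengths are independent, with density $\epsilon y^{\epsilon-1}$ on $(0,1)$. Trees therefore contribute $(2/\epsilon)^L\,\mathbb E f_L$. Here $f_L$ is the color sum, summed over trees and averaged over the directions and the permutations of the lengths.

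The function $f_L$ changes only when two points coincide. If the lengths are widely separated, we may contract the shortest chord. This gives $-N$ if it leaves the origin and $\nu$ otherwise. In that region $f_L$ equals

$$f_L^0=\frac{1}{L!}\prod_{j=0}^{L-1}(j\nu-N)\ \text{ for }Z,\qquad f_L^0=\nu^L\ \text{ for }V .$$

For $L\le2$ there is no other region.

For $L=3$ there is one more, in which the lengths form a triangle. Its probability is $\tau$. Each way of closing the triangle occupies 4 of the 48 choices of directions and permutations. Thus $\mathbb Ef_3=f_3^0+\alpha\tau/6$, where $\alpha$ is half the sum of the jumps into this region.

Label the vertices of a line $b,c,d$ in order. The line $C_1$ has color sum $-1$. For $C_2$ it is $1$, except that $0cb$ gives $-2\nu-1$. For $C_3$:

| Orderings | Color sum |
|---|---|
| $0bcd,\ b0cd,\ d0bc,\ c0bd$ | $-1$ |
| $0bdc,\ 0cbd,\ b0dc,\ d0cb$ | $2\nu+1$ |
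| $0cdb,\ 0dbc$ | $1-2\nu^2$ |
| $0dcb$ | $-2\nu^2-2\nu-1$ |
| $c0db$ | $-2\kappa-1$ |

The three jumps are $d0cb-0dcb$, $bd0c-b0dc$ and $0dbc-d0bc$. They sum to $2(\nu+1-\kappa)$ and have weight $N$.

For $C_2C_1$, with weight $N_2$, the color sum factorizes except in the ordering $0cab$, where $a$ is the vertex of $C_1$. There it has an excess $\lambda\equiv4(\nu-4)$, which is the only jump. Together these give the $\alpha$ of Section 5.

In $V$, a line with three vertices has color sum $\nu^2\pm(\nu+1)$, with the upper sign if its chords do not cross. A line with four vertices and $j$ crossings has $\nu\Pi_j$, where

$$\Pi_0=\nu^2+2\nu+2,\quad\Pi_1=\nu^2,\quad\Pi_2=\nu^2-2\nu-2,\quad\Pi_5=\nu^2-8\nu+12 .$$

The jumps sum to $\nu[2(\Pi_2-\Pi_1)+\Pi_5-\Pi_2]=2\alpha_V$.

### A.2 Diagrams with cycles

Suppose a ring $R_2$ covers a set of points at which $j$ colors end an odd number of times. After vacuum subtraction its color factor is $w(j)$. The weight for covering an interval of length $\ell$ is

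$$K(\ell)=\int_\ell^1(t-\ell)\,t^{2\epsilon-2}dt,\qquad\int_0^1y^{s-1}K(y)\,dy=\frac1{s(s+1)(s+2\epsilon)} .$$

For a triangle with gaps $s$ and $t$, the measure of either gap is

$$\int_{s+t<1}ds\,dt\;s\,[st(s+t)]^{\epsilon-1}=\frac{1-\tau}{3\epsilon^2}.$$

Let $p$ and $q$ denote vertices of $P$ and $Q$ lines. A pair $PQ$ has weight $N_2/2$. With one further $C$ line the weight is $N_3/2$.

| Diagram | Nonzero color sums | Contribution to $Z$ |
|---|---|---|
| $R_2$ | $w$ | $w/2\epsilon$ |
| $P_1Q_1$ | $4$ for $q\in(0,p)$ | $2N_2/\epsilon$ |
| $R_3$ | $2\nu w$ | $4\nu w(1-\tau)/3\epsilon^2$ |
| $R_2C_1$ | $-w$ if the origin is covered; $4\nu$ if only the vertex is | $-N(w-4\nu+\frac83\nu\theta)/\epsilon^2$ |
| $P_2Q_1$ | $4\nu$ for $q$ under both chords from $0$; $-4$ elsewhere in the triangle | $8N_2(\nu-2)(1-\tau)/3\epsilon^2$ |
| $P_1Q_2$ | $4\nu$ for both $q$'s in $(0,p)$; $-4$ for one | $8N_2[\frac13(\nu+2)\theta-1]/\epsilon^2$ |
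| $P_1Q_1C_1$ | $-4$ for $q\in(0,p)$; $-20$ if also $a\in(q,p)$ | $-N_3(4/\epsilon^2+16\theta/3\epsilon)$ |

The contributions to $V$ come from $R_2$, $R_3$ and $R_2C_1$, with $w\to-4\nu$ and the prefactor $-N\to\nu$.

## Appendix B: Four-Loop Trees

Order the lengths as $y_1>y_2>y_3>y_4$. Let $T_r$ be the event that the three lengths other than $y_r$ form a triangle. Points can coincide on six walls, so

$$f_4=f_4^0+\sum_{r=1}^4A_r\mathbb 1[T_r]+B\,\mathbb 1[y_1<y_2+y_3+y_4]+B'\,\mathbb 1[y_1+y_4<y_2+y_3].$$

The coefficients are constants, because on each wall the ranks of the lengths fix the order of the points.

We have ${\rm Prob}(T_1)=\tau$ and $\sum_r{\rm Prob}(T_r)=4\tau$. Through order $\epsilon^3$,

$${\rm Prob}(T_2)=-6\epsilon^3\!\int_0^1\!\frac{\ln v\,\ln(1+v)}{1+v}dv=\tfrac34\zeta_3\epsilon^3,\qquad {\rm Prob}(T_3)=3\epsilon^3\!\int_0^1\!\frac{\ln^2v}{1+v}dv=\tfrac92\zeta_3\epsilon^3 .$$

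The last two events have probabilities

$$1-\frac{\Gamma(1+\epsilon)^3}{\Gamma(1+3\epsilon)}=3\tau-2\zeta_3\epsilon^3,\qquad 3\tau-6\epsilon^3\!\int_0^1\!\frac{\ln^2v}{1+v}dv=3\tau-9\zeta_3\epsilon^3 .$$

Factorization when one length is much larger or much smaller than the others gives

$$24A_1=-N(\alpha+\alpha_V),\qquad24(A_4+B+B')=(3\nu-N)\alpha .$$

For $V$, the right sides are $2\nu\alpha_V$ and $4\nu\alpha_V$. Also $A_2-A_3=A_3-A_4$, since both differences describe the fourth length passing a short side of the triangle.

Combining these facts, the trees contribute

$$\begin{aligned}z_4&:\quad\frac{16f_4^0}{\epsilon^4}+\frac{\tau}{\epsilon^4}\Big[\big(6\nu-\tfrac83N\big)\alpha-\tfrac23N\alpha_V\Big]+\frac{\Lambda\zeta_3}{\epsilon},\\ v_4&:\quad\frac{16\nu^4}{\epsilon^4}+\frac{28\nu\alpha_V\tau}{3\epsilon^4}+\frac{\Lambda_V\zeta_3}{\epsilon},\end{aligned}\tag{B.1}$$

where

$$\Lambda=-2N\alpha_V-6\nu\alpha+\tfrac12(\Sigma-\Sigma'')-\Sigma',\qquad\Lambda_V=-4\nu\alpha_V+\tfrac12(\Sigma-\Sigma'')-\Sigma' .\tag{B.2}$$

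Here $\Sigma=32B$, $\Sigma'=96B'$ and $\Sigma''=96(A_1-A_2)$. Counting the $4!\,2^4$ choices of ranks and directions shows that these are the weighted sums of the following jumps.

Number the points of a four-step path $1,\dots,5$, and classify jumps by the position of the longest step of the closing polygon.

- $\Sigma$: step 1 is $51432-15432$; step 2 is $25143-21543$.
- $\Sigma'$: step 1 is $51342-15342$; step 2 is $24513-24153$.
- $\Sigma''$: step 1 is $(41325-14325)-(41352-14352)$; step 3 is $(14235-41235)-(14253-41253)$.

The other steps follow from $i\to6-i$. The wall of $B'$ also contains quadrilaterals with two consecutive forward steps. Each occurs twice with opposite orientation and cancels.

The origin is point 1 for $C_4$, point 2 for $C_3C_1$, and point 3 for $C_2^2$. The jumps are:

| Tree (weight) | Sum | Step 1 | Step 2 | Step 3 | Step 4 |
|---|---|---|---|---|---|
| $V$ $(\nu)$ | $\Sigma$ | $-2\nu(\nu+1)$ | $-2\nu(3\nu-7)$ | as 2 | as 1 |
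| | $\Sigma'$ | $-2\nu(\nu+1)$ | $2(\nu^2-11\nu+16)$ | as 2 | as 1 |
| | $\Sigma''$ | $4(\nu^2-10\nu+8)$ | $0$ | $0$ | as 1 |
| $C_4$ $(N)$ | $\Sigma$ | $2(\nu+1)^3$ | $-2\nu\kappa-4\nu^2-6\nu-2$ | $-2\nu\kappa+2\nu+2$ | $-2(\nu+1)(\nu^2+1)$ |
| | $\Sigma'$ | $2(\nu+1)(\nu^2-1)$ | $-2(\nu+4)\kappa-6\nu-2$ | $2(\nu-2)\kappa-2\nu+2$ | $-2\nu^3+2\nu^2+6\nu+2$ |
| | $\Sigma''$ | $2(\nu-3)\kappa-2\nu^3-2\nu$ | $2(\nu+1)(\nu^2+\nu-\kappa)$ | $2\kappa-6\nu^2+14\nu$ | as 1 |
| $C_3C_1$ $(N_2)$ | $\Sigma$ | $0$ | $\nu\lambda$ | $-\lambda$ | $0$ |
| | $\Sigma'$ | $0$ | $4\nu^2+12\nu-48$ | $-4\kappa-16$ | $0$ |
| | $\Sigma''$ | $28\nu-48$ | $(\nu+1)\lambda$ | $0$ | as 1 |
| $C_2^2$ $(N_2/2)$ | $\Sigma$ | $0$ | $-\lambda$ | as 2 | $0$ |
| | $\Sigma'$ | $0$ | $24\nu-32$ | as 2 | $0$ |
| | $\Sigma''$ | $4\nu-4\kappa-32$ | $(\nu+1)\lambda$ | as 2 | as 1 |

Finally, $C_2C_1^2$ has color sum $127-18\nu$ in the ordering $0caa'b$. This adds $N_3(8\nu-96)$ to $\Sigma''$. The tree $C_1^4$ has no jumps. Thus

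$$\begin{aligned}\Lambda&=N[(3\nu+18)\kappa+\nu^3+\nu^2-18\nu]+N_2[6\kappa-18\nu^2-18\nu+192]+N_3(48-4\nu),\\ \Lambda_V&=8\nu(\nu^2+10\nu-12).\end{aligned}\tag{B.3}$$

## Appendix C: Four-Loop Diagrams with Cycles

Terms finite as $\epsilon\to0$ are dropped.

### C.1 One doubled chord

For ordered points $x_i$, let $w_{ij}$ be the color sum when the doubled chord covers points $i,\dots,j$. Inclusion–exclusion gives the weight

$$\sum_iw_{ii}K(0)+\sum_{i<j}(w_{ij}-w_{i+1,j}-w_{i,j-1}+w_{i+1,j-1})K(x_j-x_i).\tag{C.1}$$

Let $[\,\cdot\,]$ denote integration over $0<y_2<y_1<1$ with weight $(y_1y_2)^{\epsilon-1}$. Then

$$[K(0)]=\frac1{4\epsilon^3},\qquad[K(y_1)]=\frac1{8\epsilon^3(1+2\epsilon)},\qquad[K(y_1)+K(y_2)]=\frac{\theta}{3\epsilon^3},$$

$$[K(y_1+y_2)-K(y_1)]=-\frac{\zeta_2}{8\epsilon},\qquad[K(y_1-y_2)-K(y_1)]=\frac{\zeta_2}{4\epsilon}.$$

**$R_2$ on trees.** Covering a single vertex multiplies the color sum by $-4\nu$. Covering the origin, the origin with a first vertex, or the whole tree multiplies it by $w$ (by $-4\nu$ in $V$). The remaining $w_{ij}$ are:

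- in $C_2$: $4\nu^2$ for the pair $(b,c)$, and $w$ times the color sum plus $4(\kappa-\nu)$ for $(0,c)$;
- in $C_1^2$: $-16(\nu-2)$ for the two vertices;
- in $V$: $-4\nu^3$ for consecutive vertices, and $-8\nu(\nu-1)(\nu-2)$ for the two ends.

These give

$$R_2(C_2+C_1^2)=N(N-\nu)\frac{3w-24\nu+16\nu\theta}{3\epsilon^3}+\frac{2\zeta_2}{\epsilon}\big[N(2k^2-\nu^2-3\nu)+N_2(8-2\nu)\big].$$

The contribution to $v_4$ is $\nu^3(32\theta-72)/3\epsilon^3+20\nu(\nu-1)\zeta_2/\epsilon$.

**$P_1Q_3$.** The color sum depends on which of $q_1,q_2,q_3$ lie in $(0,p)$. Up to $1\leftrightarrow3$:

- $\{2\}$ gives $4$.
- $\{1\}$ gives $4$, or $-8\nu-4$ if $q_3$ lies between $q_1$ and $q_2$.
- $\{1,2\}$ gives $-4\nu$.
- $\{1,3\}$ gives $4(\nu-2)(\nu-3)$ if $q_2$ is on the same side of $0$ as $p$, and $4(\kappa+2)$ otherwise.
- $\{1,2,3\}$ gives $4[\nu^2\pm(\nu+1)]$, as in $V$.

Applying (C.1) for both directions of $p$,

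$$P_1Q_3=N_2\Big\{\frac{8(2-\nu)-\frac{32}3(\nu+2)\theta}{\epsilon^3}+\frac{4(\nu+1)(\nu+2)}{\epsilon^3(1+2\epsilon)}+\frac{2\zeta_2}{\epsilon}(\kappa-4\nu+6)\Big\}.$$

**$P_1Q_2C_1$.** The color sum exceeds the product of its factors only if $a\in(0,p)$ and one $q$ lies in $(0,a)$. Each region below occurs four times, counting labelings and mirror images.

| Other $q$ | Excess | Integral |
|---|---|---|
| in $(0,a)$ | $-16\nu$ | $I\equiv\theta/[4\epsilon^2(1+2\epsilon)]$ |
| in $(a,p)$ | $48-8\nu$ | $\zeta_2/4\epsilon$ |
| outside $(0,p)$ | $16$ | $2\theta/3\epsilon^2-2I-\zeta_2/4\epsilon$ |

Adding the factorized part,

$$P_1Q_2C_1=N_3\Big\{\frac{16-\frac{16}3(\nu+2)\theta}{\epsilon^3}+\frac{64\theta}{3\epsilon^2}-\frac{8(\nu+2)\theta}{\epsilon^2(1+2\epsilon)}+(16-4\nu)\frac{\zeta_2}{\epsilon}\Big\}.$$

**$P_1Q_1C_2$.** Up to mirror images, the excess over the product is nonzero in these orderings:

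| Orderings | Excess | Sum of integrals |
|---|---|---|
| $b0qcp,\ 0bqcp,\ c0qbp,\ 0qbpc$ | $16$ | $2\theta/3\epsilon^2$ |
| $0cqbp,\ 0qcpb$ | $80-16\nu$ | $1/2\epsilon$ |
| $0qbcp,\ 0qcbp$ | $-16\nu$ | $1/2\epsilon^2-5/4\epsilon$ |
| $0cqpb$ | $96-16\nu$ | $(\zeta_2-1)/4\epsilon$ |
| $0cpqb,\ bq0cp$ | $32$ | $1/4\epsilon^2+(2-\zeta_2)/4\epsilon$ |

Hence

$$P_1Q_1C_2=N_3\Big\{\frac{4(1-\nu)}{\epsilon^3}+\frac{\frac{56}3-8\nu}{\epsilon^2}+\frac{\frac{64}3+16\nu+(16-4\nu)\zeta_2}{\epsilon}\Big\}.$$

**$P_1Q_1C_1^2$** has weight $N_4/4$. For $q\in(0,p)$ its color sum is $4\cdot5^r$, where $r$ counts the vertices between $q$ and $p$. It equals

$$N_4\Big(\frac4{\epsilon^3}+\frac{32\theta}{3\epsilon^2}+\frac{16}{\epsilon}\Big).$$

### C.2 Triangles

Consider a triangle and two points joined by a chord, in a fixed order. The measure for a given point to lie inside the triangle is $2(1-\tau)/3\epsilon^3$. For both to lie inside it is $(1-\tau)\theta/2\epsilon^3$. For the two to lie in different gaps it is $\zeta_2/2\epsilon$.

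**$R_3C_1$.** The ring gives $2\nu\,w(j)$, plus $8\nu-4k^2$ when the two points lie in different gaps. Thus

$$R_3C_1=-N\Big\{\frac{8\nu(1-\tau)}{\epsilon^3}\Big(\frac{w-4\nu}{3}+\nu\theta\Big)+(8\nu-4k^2)\frac{\zeta_2}{\epsilon}\Big\}.$$

For $v_4$, replace $-N\to\nu$, $w\to-4\nu$ and $k\to\nu-2$.

**$P_2Q_2$.** Sum over the two labelings of $Q_2$, and let $c_0$ be the $P_2Q_1$ color sum of a gap. Both $q$'s in that gap give $2\nu c_0$. One there and one outside the triangle give $-2c_0$. Different gaps give $4\nu^2-24\nu+24$ if the origin is an end of the triangle, and $4k^2+16$ otherwise. Thus

$$P_2Q_2=N_2\Big\{8(\nu-2)\frac{1-\tau}{\epsilon^3}\Big(\frac{(\nu+2)\theta}{2}-\frac43\Big)+(2k^2-16\nu+32)\frac{\zeta_2}{\epsilon}\Big\}.$$

**$P_2Q_1C_1$.** Inversion, $x\to1/x$, maps its color sums to those of $P_1Q_2C_1$. The three integrals become $\theta/4\epsilon^2$, $\zeta_2/4\epsilon$ and $\theta/2\epsilon^2-\zeta_2/4\epsilon$. Thus

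$$P_2Q_1C_1=N_3\Big\{-\frac{16(\nu-2)(1-\tau)}{3\epsilon^3}-\frac{8(\nu-2)\theta}{\epsilon^2}+(16-4\nu)\frac{\zeta_2}{\epsilon}\Big\}.$$

### C.3 Quadrilaterals

Four ordered points support three cycles. The remaining point, either the origin or $q$, lies in one of the two outer gaps or in the middle gap.

Scaling the longest chord to one gives a factor $1/4\epsilon$. What remains is a Dirichlet integral or a combination of

$$\int_{s+t<1}\frac{ds\,dt}{(1-s)(1-t)}=\zeta_2,\qquad\int_{t<s<1}(st)^{\epsilon-1}(1-s+t)^\epsilon\,ds\,dt=\frac1{2\epsilon^2}-\zeta_2+O(\epsilon).$$

The $P_3Q_1$ color sums follow from $P_1Q_3$ by inversion. Below they are summed over the four choices of origin, and have weight $N_2$.

| Cycle, gap | Integral | $R_4/2w$ | $P_3Q_1$ |
|---|---|---|---|
| 1234, outer | $1/4\epsilon^3-3\zeta_2/4\epsilon$ | $\nu^2+\nu+1$ | $4(\nu^2+\nu+4)$ |
| 1234, middle | the same | $\nu^2$ | $-16\nu$ |
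| 1243, outer | $1/8\epsilon^3$ | $\nu^2-\nu-1$ | $4\nu(\nu-3)$ |
| 1243, middle | $1/4\epsilon^3-\zeta_2/\epsilon$ | $\nu^2$ | $-16\nu$ |
| 1324, outer | $1/8\epsilon^3-\zeta_2/2\epsilon$ | $\nu^2-\nu-1$ | $4\nu(\nu-3)$ |
| 1324, middle | $\zeta_2/4\epsilon$ | $k^2+\nu^2-2\nu$ | $8(k^2+\nu^2-6\nu+8)$ |

The totals are

$$R_4=w\Big\{\frac{3\nu^2}{\epsilon^3}+\frac{\zeta_2}{2\epsilon}(k^2-16\nu^2-4\nu-2)\Big\},$$

$$P_3Q_1=N_2\Big\{\frac{4(\nu-1)(\nu-2)}{\epsilon^3}+\frac{\zeta_2}{\epsilon}(2k^2-8\nu^2+22\nu-8)\Big\}.$$

The ring $R_4$ enters $v_4$ with $w\to-4\nu$ and $k\to\nu-2$.

### C.4 Two doubled chords

**$R_2^2$.** Two rings fail to factorize only when they cross. The excess is then $-4\nu w$ in each of the three gaps, whose total measure is $1/4\epsilon^2+1/4\epsilon$. Hence

$$R_2^2=\frac{w^2}{8\epsilon^2}-\nu w\Big(\frac1{\epsilon^2}+\frac1\epsilon\Big).$$

This enters $v_4$ with $w\to-4\nu$.

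**$R_2P_1Q_1$.** For $0<q<p$, (C.1) gives

$$4(w-8\nu)K(0)+16(\nu+1)[K(q)+K(p-q)]-32K(p).$$

For $q$ at a distance $\ell$ outside $(0,p)$, it gives $16[K(\ell)-K(\ell+p)]$. The total is

$$R_2P_1Q_1=N_2\Big(\frac{w-4\nu+4}{\epsilon^2}+\frac8\epsilon\Big).$$

**$P_1^2Q_1^2$** has weight $N_4/8$. Its color sum is $96$ if both $q$'s lie under both doubled chords. It is $16$ if only one assignment of $q$'s to covering chords exists. It equals $N_4(2/\epsilon^2+4/\epsilon)$.

This exhausts the four-loop diagrams.

## Appendix D: The Non-Pfaffian Term

Put $\eta=\epsilon/3$, $\xi=z(1-z)$ and $Y=\xi^{1-\epsilon}W_4(0,z,1,\infty)$. By the known four-point function [2,5], $Y$ is a sum of squares of solutions of

$$\xi y''+2\eta\xi'y'+\eta(1-3\eta)y=0 .$$

It therefore obeys $\mathcal LY=0$, where

$$\mathcal L=\partial^3+\frac{6\eta\xi'}{\xi}\partial^2+\frac{2\eta(4\eta-1)+(8\eta-44\eta^2)\xi}{\xi^2}\partial+\frac{2\eta(1-3\eta)(4\eta-1)\xi'}{\xi^2}.$$

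The Pfaffian gives $Y_0=z^{1-\epsilon}+(1-z)^{1-\epsilon}-\xi^{1-\epsilon}$. Substitution shows that

$$\mathcal LY_0=\frac{\eta(1-\eta)(1-3\eta)}{\xi^2}\big[z^{-\epsilon}(1-z^2)-(1-z)^{-\epsilon}z(2-z)-\xi^{-\epsilon}(1-2z)\big].$$

Writing $Y=Y_0+\eta^2Y_2+\dots$, we get

$$Y_2'''=3\xi^{-2}\big[z(2-z)\ln z-(1-z^2)\ln(1-z)\big].$$

The operator product expansion requires $Y_2$ and $Y_2'$ to vanish at both ends. The solution is $Y_2=\frac32H^2$, with $H=z\ln z+(1-z)\ln(1-z)$. This is (3.2).

We need two integrals:

$$i_1=\int_0^1\frac{H^2}{\xi}dz=4\zeta_3-2\zeta_2,\qquad i_2=\int_0^1\frac{H^2}{\xi^2}dz=4\zeta_3+4\zeta_2 .$$

The correction joins three finite points, of diameter $\ell$, to infinity within one replica. The integral over $\ell$ gives $1/2\epsilon$.

For $Z$ there are $N$ choices of this replica. The other legs at the two vertices give $(n-1)/|x-x'|-2(N-1)/\ell$. Summing over the three positions of the origin,

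$$\delta z_2=\frac{N\epsilon}{12}\big[(n-1)(i_1+i_2)-6(N-1)i_1\big].$$

For $V$ there are two choices of replica. The remaining internal chord has color sum $\nu-1$ if it spans the middle vertex, and $\nu+1$ otherwise. Thus

$$\delta v_2=\frac{\epsilon}{6}\big[(\nu-1)i_1+(\nu+1)i_2\big].$$

Multiplying by $2\epsilon$ gives (3.3).
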